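\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand\Z{{\mathbb{Z}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\cO{{\mathcal{O}}}
\newcommand\cH{{\mathcal{H}}}
\newcommand\eps{\varepsilon}

\title[Degeneracies and resonances of the XXZ ring]{Absence of degeneracies and resonances in the XXZ ring with a flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Heisenberg XXZ ring of any length, with generic anisotropy and flux, has simple spectrum in every sector of nonzero magnetization. When the length is prime, the differences of eigenvalues in a sector are distinct as well. This gives an explicit translation-invariant nearest-neighbour Hamiltonian satisfying von Neumann's non-resonance condition at every particle number.
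\end{abstract}

\maketitle

\section{Introduction}

The long-time behaviour of a finite quantum system is easiest to control when the eigenvalues of its Hamiltonian are distinct, and so are their differences. These two hypotheses, absence of degeneracies and absence of resonances, appear in von Neumann's quantum ergodic theorem \cite{vN} and in modern equilibration theorems \cite{Rei,LPSW}. They are hard to verify for a translation-invariant system, which has exponentially many eigenvalues and only a few parameters to vary.

The standard interacting system of this kind is the Heisenberg XXZ ring of $n\ge 3$ spins $\frac12$, threaded by a magnetic flux:
\begin{equation}\label{eq-xxz}
\cH=\sum_{j\in\Z/n}\Big(\tfrac12 e^{i\phi}S_j^-S_{j+1}^+ +\tfrac12 e^{-i\phi}S_j^+S_{j+1}^- +\Delta S_j^zS_{j+1}^z\Big).
\end{equation}
It preserves the number $m$ of up spins. For $\Delta=0$ it describes free fermions, whose spectrum is simple for generic $\phi$ if $n$ is prime \cite{ST}. For composite $n$ free fermions can be degenerate at every flux, and they have resonances whenever $2\le m\le n-2$. So both questions depend on the interaction.

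In this paper we show that, for generic $\Delta$ and $\phi$, the spectrum of \eqref{eq-xxz} in the sector with $m$ up spins is simple if and only if $2m\ne n$ (Theorem~\ref{thm-simple}). If $n$ is prime, there are no resonances in any sector (Theorem~\ref{thm-resonance}). The values $\Delta=e$, $\phi=1$ work for all $n$ and $m$ at once. As far as we know, no translation-invariant Hamiltonian of finite range had been shown to be free of resonances at positive density on arbitrarily long rings.

We view $\cH$ as the Hamiltonian of a two-parameter Temperley--Lieb algebra and label its eigenvalues by sets of roots of unity, using the point where both parameters vanish. An identity between eigenvalues forces a linear condition on the labels. A second limit, in which the Bethe equations become those of a Gaudin model, turns one identity into many. We do not know the new labels individually, but we can compute their average, and the average violates the linear condition.

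\section{Preliminaries and motivation}

\subsection{A two-parameter Temperley--Lieb Hamiltonian}\label{sec-ham}

Let $V_m$ be the complex vector space with a basis of $m$-element subsets of $\Z/n$, viewed as configurations of particles. The operator $R$ takes a configuration to the sum of all configurations obtained by moving one particle one step to the right onto an empty site. Define $L$ in the same way with steps to the left. Let $P$ multiply a configuration by its number of pairs of adjacent particles. Put
\[
H=R+tL+dP .
\]
On $V_m$ the operator \eqref{eq-xxz} differs by a scalar from $\frac12e^{i\phi}H$, where
\begin{equation}\label{eq-param}
d=2\Delta e^{-i\phi},\qquad t=e^{-2i\phi}.
\end{equation}
One can write $H=dm+\sum_j e_j$, where $e_j$ acts on the sites $j,j+1$ and satisfies the Temperley--Lieb relations $e_j^2=-de_j$ and $e_je_{j\pm1}e_j=te_j$. At $d=t=0$ these are the nil-Temperley--Lieb relations, and $H=R$.

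Taking the complement of a configuration and then reflecting the ring identifies $V_m$ with $V_{n-m}$. This map commutes with $R$ and $L$ and changes $P$ by a scalar. If $2m=n$, it commutes with $H$ and conjugates the rotation of the ring to its inverse. The rotation commutes with $H$ and has nonreal eigenvalues, so $H$ has a multiple eigenvalue for all $d$ and $t$. The spaces $V_0$ and $V_n$ are one-dimensional. Thus it remains to study the case
\[
0<2m<n,
\]
which we assume in all propositions and proofs below.

\subsection{Degeneracies and resonances}

\begin{defn}
An operator with eigenvalues $E_1,\dots,E_k$, listed with multiplicity, is non-resonant if $E_a+E_b=E_{a'}+E_{b'}$ implies that $(a',b')$ equals $(a,b)$ or $(b,a)$.
\end{defn}

Equivalently, the spectrum is simple and the differences $E_a-E_b$, $a\neq b$, are distinct. Each of the two properties says that a symmetric polynomial in the eigenvalues, with integer coefficients, does not vanish. For $H$ this polynomial lies in $\Z[d,t]$. Hence if $H$ has one of the properties over the field $\C(d,t)$, it has it at all points outside an algebraic curve defined over $\mathbb Q$.

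Keating, Linden and Wells \cite{KLW} proved that a generic translation-invariant nearest-neighbour chain of odd prime length has simple spectrum. Like the result in \cite{ST}, this uses free fermions and irreducibility of the cyclotomic polynomial. Non-resonance is known to be generic when the couplings vary independently from site to site \cite{Hu}. For integrable chains there are simplicity theorems for the joint spectrum of all conserved quantities, such as \cite{MTV}. These do not tell whether the Hamiltonian alone separates the eigenvectors.

\subsection{Bethe equations}

Denote by $\mu_k$ the group of $k$-th roots of unity, and let
\[
Z=\{\zeta\in\C : \zeta^n=(-1)^{m-1}\},\qquad s(x,y)=1-dx+txy .
\]
The Bethe equations for the roots $x_1,\dots,x_m$ are
\begin{equation}\label{eq-bethe}
x_a^n=(-1)^{m-1}\prod_{b\ne a}\frac{s(x_a,x_b)}{s(x_b,x_a)} .
\end{equation}
Let $\cO$ be the ring of rational functions of $t$ with no finite poles outside $-\mu_n$. A \emph{label} is an $m$-element subset of $Z$. The next statement is a standard form of the coordinate Bethe ansatz, see \cite{Bax}.

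\begin{prop}\label{prop-bethe}
For each label $S=\{\zeta_1,\dots,\zeta_m\}$ the equations \eqref{eq-bethe} have a unique solution with $x_a\in\zeta_a+d\,\cO[[d]]$. It remains unique if $\cO$ is replaced by a field containing it. The series
\[
E_S=\sum_a(x_a^{-1}+tx_a)
\]
are the eigenvalues of $H$ on $V_m$, counted with multiplicity.
\end{prop}

\begin{proof}
The elements $1+t\zeta_a\zeta_b$ are units of $\cO$. At $d=0$ the equations read $x_a^n=(-1)^{m-1}$, so Hensel's lemma gives existence and uniqueness. For $j\in\Z^m$ put
\[
\psi(j)=\sum_{\sigma\in S_m}\mathrm{sgn}(\sigma)\prod_{a<b}s(x_{\sigma(a)},x_{\sigma(b)})\prod_a x_{\sigma(a)}^{j_a}.
\]
Then
\begin{align*}
\sum_a\big(\psi(\dots,j_a-1,\dots)+t\psi(\dots,j_a+1,\dots)\big)&=E_S\,\psi(j),\\
\psi(\dots,i,i,\dots)+t\psi(\dots,i+1,i+1,\dots)&=d\,\psi(\dots,i,i+1,\dots),\\
\psi(j_2,\dots,j_m,j_1+n)&=\psi(j_1,\dots,j_m).
\end{align*}
The first identity holds term by term. The second follows by pairing permutations that differ by an adjacent transposition, and the third follows from \eqref{eq-bethe}. Together they say that $\psi$, restricted to $1\le j_1<\dots<j_m\le n$, satisfies $H\psi=E_S\psi$. At $d=0$ this vector is a unit multiple of $\det(\zeta_a^{j_b})$. As $S$ varies, these determinants form the $m$-th exterior power of an invertible Vandermonde matrix, so we get a basis of eigenvectors.
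\end{proof}

\section{Absence of degeneracies in the XXZ ring}

We begin with the line $t=0$, where $H$ is the deformed generator of the totally asymmetric exclusion process. Series of the kind used in the next proof go back to Derrida and Lebowitz \cite{DL}. Golinelli and Mallick \cite{GM} found that the spectrum of this process is highly degenerate, because certain packages of Bethe roots can be exchanged without changing the eigenvalue. We need the converse of their observation. Put $n'=n/\gcd(m,n)$, and write $1_S$ for the indicator function of $S\subset Z$.

\begin{prop}\label{prop-packages}
If $E_S=E_{S'}$ at $t=0$, then the function $1_S-1_{S'}$ is invariant under multiplication by $\mu_{n'}$.
\end{prop}

\begin{proof}
Put $\rho=m/n$, and let $X(w)$ be the power series defined by $X=w(1-X)^\rho$. Lagrange inversion gives
\[
\log(1-X)=\sum_{r\ge1}\alpha_rw^r,\qquad \frac1X=\frac1w+\rho+\sum_{r\ge1}\beta_rw^r,
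\]
where
\[
\alpha_r=\frac{(-1)^r}{r}\binom{r\rho-1}{r-1},\qquad \beta_r=\frac{(-1)^r}{r}\binom{r\rho}{r+1}.
\]
Since $0<\rho<1$, both numbers vanish if $n'$ divides $r$, and neither vanishes otherwise.

Set $t=0$ and $v=d\prod_a(1-dx_a)^{-1/n}$. Taking $n$-th roots in \eqref{eq-bethe} gives $dx_a=X(\zeta_av)$. With $\pi_r=\sum_{\zeta\in S}\zeta^r$ we obtain
\begin{equation}\label{eq-series}
\log\frac vd=-\frac1n\sum_{r\ge1}\alpha_r\pi_rv^r,\qquad
\frac{E_S}{d}=\frac{\pi_{-1}}{v}+m\rho+\sum_{r\ge1}\beta_r\pi_rv^r .
\end{equation}
Let $v'$ and $\pi'_r$ be the same quantities for $S'$. Setting $d=0$ in $E_S=E_{S'}$ gives $\pi_{-1}=\pi'_{-1}$.

Suppose that $\pi_r\neq\pi'_r$ for some $r\ge1$ not divisible by $n'$, and take the least such $r$. The first equation in \eqref{eq-series} gives
\[
v'/v=1+\tfrac1n\alpha_r(\pi_r-\pi'_r)d^r+O(d^{r+1}).
\]
By the second, the leading term of $(E_S-E_{S'})/d$ is $\frac1n\pi_{-1}\alpha_r(\pi_r-\pi'_r)d^{r-1}$ if $\pi_{-1}\ne0$, and $\beta_r(\pi_r-\pi'_r)d^r$ if $\pi_{-1}=0$. Both are nonzero, a contradiction. So the Fourier transform of $1_S-1_{S'}$ is supported on multiples of $n'$.
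\end{proof}

To remove the remaining degeneracies we use the Bethe equations of the Richardson--Gaudin model \cite{Ri,Ga}:
\begin{equation}\label{eq-gaudin}
\sum_{l=1}^N\frac1{y_i-z_l}-\sum_{j\ne i}\frac2{y_i-y_j}=\frac{\lambda}{y_i},\qquad 1\le i\le M .
\end{equation}
The passage to quadratic equations in the following proof is known, see \cite{BT,FESG,CDVV}. Summing over conjugate branches to obtain a polynomial is the idea of the trace test \cite{SVW}.

\begin{prop}\label{prop-gaudin}
Let $z_1,\dots,z_N$ be distinct negative real numbers, and let $F$ be a finite extension of $\C(\lambda)$. Suppose that $y_1,\dots,y_M\in F\setminus\{0,z_1,\dots,z_N\}$ are distinct and satisfy \eqref{eq-gaudin}. Let $G$ be the set of embeddings of $F$ over $\C(\lambda)$ into the field of Puiseux series in $1/\lambda$.

Then for each $g\in G$ the series $g(y_1),\dots,g(y_M)$ tend, as $\lambda\to\infty$, to $M$ distinct points among the $z_l$. Each $z_l$ occurs as a limit for exactly $M|G|/N$ embeddings.
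\end{prop}

\begin{proof}
Put
\[
h_l=\sum_i\frac{z_l}{z_l-y_i},\qquad c_{lk}=\frac{z_l}{z_l-z_k},\qquad \Lambda=1-\lambda .
\]
Summing \eqref{eq-gaudin} over $i$, first as it stands and then after multiplying by $y_i$, we get
\begin{equation}\label{eq-sums}
\lambda\sum_i\frac1{y_i}=-\sum_k\frac{h_k}{z_k},\qquad \sum_lh_l=M(\Lambda+N-M).
\end{equation}
Partial fractions and \eqref{eq-gaudin} give
\begin{align*}
h_l^2&=\sum_i\frac{z_l^2}{z_l-y_i}\Big(\frac1{z_l-y_i}+\sum_{j\ne i}\frac2{y_i-y_j}\Big)
=\sum_i\frac{z_l^2}{z_l-y_i}\Big(\sum_{k\ne l}\frac1{y_i-z_k}-\frac\lambda{y_i}\Big)\\
&=\sum_{k\ne l}\frac{z_l^2}{z_l-z_k}\Big(\frac{h_l}{z_l}-\frac{h_k}{z_k}\Big)-\lambda h_l-\lambda z_l\sum_i\frac1{y_i}.
\end{align*}
By the first equation in \eqref{eq-sums}, this is
\begin{equation}\label{eq-quadratic}
h_l^2=\Lambda h_l+\sum_{k\ne l}c_{lk}(h_l-h_k).
\end{equation}
Thus the ring $\C[\Lambda][h_1,\dots,h_N]$ is spanned over $\C[\Lambda]$ by squarefree monomials, and each $h_l$ is integral over $\C[\Lambda]$. In the same way $h_l/\Lambda$ is integral over $\C[1/\Lambda]$.

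Fix $g\in G$. The series $g(h_l)/\Lambda$ has a finite limit $\nu_l$, and $\nu_l^2=\nu_l$ by \eqref{eq-quadratic}. By \eqref{eq-sums}, exactly $M$ of the $\nu_l$ equal $1$. If $\nu_l=1$, then $g(h_l)$ has a pole, so some $g(y_i)$ tends to $z_l$. This proves the first claim, and shows that $z_l$ is a limit exactly when $\nu_l=1$.

Since $2\nu_l-1\ne0$, Hensel's lemma applied to \eqref{eq-quadratic} shows that the $g(h_l)/\Lambda$ are power series in $1/\Lambda$. Write $g(h_l)=\nu_l\Lambda+a_l+b_l/\Lambda+\cdots$. Comparing coefficients gives
\[
(2\nu_l-1)a_l=\sum_{k\ne l}c_{lk}(\nu_l-\nu_k),\qquad
(2\nu_l-1)b_l=\sum_{k\ne l}c_{lk}(a_l-a_k)-a_l^2 .
\]
For fixed $l$ let $J=\{j:\nu_j\ne\nu_l\}$ and $K=\{k\ne l:\nu_k=\nu_l\}$. By the first equation,
\[
a_l=\sum_{j\in J}c_{lj},\qquad a_k=\sum_{j\in J}c_{kj}\ \ (k\in K),\qquad a_j=c_{jl}+\sum_{k\in K}c_{jk}\ \ (j\in J).
\]
The second equation becomes
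\[
(2\nu_l-1)b_l=\sum_{k\in K,\ j\in J}(c_{lk}c_{lj}-c_{lk}c_{kj}-c_{lj}c_{jk})-\sum_{j\in J}c_{lj}c_{jl}.
\]
Each term of the double sum vanishes identically. Therefore
\begin{equation}\label{eq-laplace}
b_l=\sum_{j\ne l}w_{lj}(\nu_l-\nu_j),\qquad w_{lj}=\frac{z_lz_j}{(z_l-z_j)^2}>0 .
\end{equation}

The trace $\sum_g g(h_l)$ is a polynomial in $\Lambda$, so the average of $b_l$ over $G$ is zero. Let $\bar\nu_l$ be the average of $\nu_l$. Then $\sum_{j\neq l}w_{lj}(\bar\nu_l-\bar\nu_j)=0$ for every $l$. Choosing $l$ with $\bar\nu_l$ maximal shows that all the $\bar\nu_l$ are equal. Their sum is $M$.
\end{proof}

We now return to the XXZ ring. For $\kappa\in\mu_n$ the reflection $\zeta\mapsto\kappa/\zeta$ preserves $Z$. It has at most two fixed points, and we call its two-element orbits \emph{$\kappa$-pairs}. A $\kappa$-pair is \emph{full}, \emph{split} or \emph{empty} for a label $S$ if it contains two, one or no elements of $S$. A \emph{$\kappa$-rearrangement} of $S$ is a label obtained from $S$ by redistributing the full pairs among the pairs that are not split. The elements of $S$ at fixed points and in split pairs stay where they are.

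A full pair contributes zero to $E_S$ at the point $d=0$, $t=-1/\kappa$. This is a familiar source of degeneracy for free fermions, compare \cite{DFM}. The next proposition comes from blowing up that point.

\begin{prop}\label{prop-average}
Suppose that $\sum_a q_aE_{S_a}=0$ for labels $S_1,\dots,S_k$ and complex numbers $q_a$, and let $\kappa\in\mu_n$. There is a finite nonempty set $G$, and a $\kappa$-rearrangement $S_a^g$ of $S_a$ for each $a$ and each $g\in G$, with the following properties.
\begin{enumerate}
\item $\sum_aq_aE_{S_a^g}=0$ for every $g\in G$.
\item Suppose that $S_a$ has $N$ pairs that are not split, and $M$ of them are full. Then each of these $N$ pairs is full for $S_a^g$ for exactly $M|G|/N$ elements $g$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{New coordinates.} Choose $\theta$ with $\theta^2=\kappa$ and substitute
\[
t=-(1+\eps)/\kappa,\qquad d=\eps\gamma/\theta .
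\]
This embeds $\cO[[d]]$ into $\C((\eps))[[\gamma]]$. Divide all Bethe roots and all elements of $Z$ by $\theta$, keeping the same letters. Now $Z=\{\zeta:\zeta^n=\eta\}$ with $\eta=\pm1$, the $\kappa$-pairs are the sets $\{\zeta,\zeta^{-1}\}$ with $\zeta\ne\pm1$, and
\[
s(x,y)=1-(1+\eps)xy-\eps\gamma x .
\]

Fix a label $S$. Call two Bethe roots \emph{partners} if they come from a full pair, and call the remaining roots \emph{single}. For each pair of partners $x,x'$ replace the unknown $x'$ by an unknown $u$, where
\[
1-(1+\eps)xx'=\eps u .
\]
Then $s(x,x')=\eps(u-\gamma x)$ and $s(x',x)=\eps(u-\gamma x')$. For any root $x$ let $T(x)$ be the product of $s(x,y)/s(y,x)$ over the roots $y$ other than $x$ and its partner. The Bethe equations take the form
\begin{align}
x^n&=\eta\,T(x)&&\text{for a single root,}\label{eq-new1}\\
x^n(u-\gamma x')&=\eta\,(u-\gamma x)\,T(x)&&\text{for partners,}\label{eq-new2}\\
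\eps^{-1}\big((xx')^n-T(x)T(x')\big)&=0&&\text{for partners.}\label{eq-new3}
\end{align}
Here \eqref{eq-new3} comes from multiplying the equations for $x$ and $x'$. We work on the Zariski open set where the roots, $1+\eps$, and all $s(x,y)$ for distinct non-partners $x,y$ are nonzero. We have
\[
T(x)=1-\eps\gamma\sum_y\frac{x-y}{1-xy}+O(\eps^2),\qquad (xx')^n=1-\eps n(u+1)+O(\eps^2),
\]
so \eqref{eq-new3} is regular at $\eps=0$. There $x'=1/x$ and $T=1$, and \eqref{eq-new3} reads
\begin{equation}\label{eq-limit}
n(u+1)=\gamma\sum_{y\ne x,x'}\chi(x,y),\qquad \chi(x,y)=\frac{x-y}{1-xy}+\frac{1-xy}{x-y}.
\end{equation}

Define the \emph{base point} of $S$ by setting $\eps=\gamma=0$, every $u$ equal to $-1$, and the roots equal to the elements of $S$. It solves \eqref{eq-new1}--\eqref{eq-new3}, and the Jacobian with respect to the unknowns is diagonal and invertible there. So a unique solution, holomorphic in $(\eps,\gamma)$, passes through it. Along $\gamma=0$ this solution is constant, because the constant values satisfy the equations. By the uniqueness in Proposition~\ref{prop-bethe}, it is the solution labelled by $S$. Note that the system itself depends only on the number of full pairs, so it is the same for all $\kappa$-rearrangements of $S$.

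\emph{Restriction to $\eps=0$.} On this line the single roots are constant, and \eqref{eq-new2} becomes
\[
u(x^n-\eta)=\gamma(x^{n-1}-\eta x).
\]
If $x^n-\eta$ vanished identically, we would get $x^2=1$, which fails at the base point. Since $Z$ is invariant under inversion,
\[
\frac12\sum_{\zeta\in Z}\chi(x,\zeta)=\sum_{\zeta\in Z}\frac{1-x\zeta}{x-\zeta}=n\,\frac{x^{n-1}-\eta x}{x^n-\eta}=\frac{nu}\gamma .
\]
Substituting this into \eqref{eq-limit} gives
\begin{equation}\label{eq-limit2}
\frac n\gamma=\sum_{y\ne x,x'}\chi(x,y)-\frac12\sum_{\zeta\in Z}\chi(x,\zeta).
\end{equation}
Put $f(x)=\big(\frac{1-x}{1+x}\big)^2$. Then $f(x)=f(1/x)$ and
\[
\chi(x,y)=2\,\frac{f(y)+f(x)}{f(y)-f(x)}=2-\frac{4f(x)}{f(x)-f(y)},\qquad \chi(x,\pm1)=\mp2 .
\]
Consequently a split pair contributes zero to the right side of \eqref{eq-limit2}, and a fixed point contributes a constant.

Let $z_1,\dots,z_N$ be the values of $f$ on the pairs that are not split. They are distinct negative real numbers, as $f(e^{i\tau})=-\tan^2(\tau/2)$. Let $y_1,\dots,y_M$ be the values of $f$ on the pairs of partners. Equation \eqref{eq-limit2} becomes
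\[
4\sum_l\frac{y_i}{y_i-z_l}-8\sum_{j\ne i}\frac{y_i}{y_i-y_j}=\frac n\gamma+\mathrm{const},
\]
with a constant independent of $i$. This is \eqref{eq-gaudin}, where $\lambda-n/(4\gamma)$ is constant. The $y_i$ are distinct and nonzero, as their values at $\gamma=0$ show. They differ from the $z_l$ because $x^n\ne\eta$.

\emph{Conjugate solutions.} Carry out the above for each of $S_1,\dots,S_k$. Let $F$ be the field generated over $\C(\gamma)$ by the restrictions to $\eps=0$ of all $k$ solutions. It is a finite extension, since the Jacobians are invertible. Let $G$ be the set of its embeddings over $\C(\gamma)$ into the Puiseux series in $\gamma$.

Apply Proposition~\ref{prop-gaudin} to the label $S_a$. After we apply $g\in G$, the pairs of partners tend, as $\gamma\to0$, to $M$ distinct $\kappa$-pairs that are not split for $S_a$. Together with the single roots, which $g$ fixes, they form a $\kappa$-rearrangement $S_a^g$, and property (2) holds. The terms $\chi(x,y)$ in \eqref{eq-limit} have finite limits, so every $g(u)$ tends to $-1$. Thus the conjugate solution tends to the base point of $S_a^g$, for a suitable ordering of the roots.

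To prove (1), let $Y$ be the variety defined by the $k$ systems \eqref{eq-new1}--\eqref{eq-new3} with common $\eps$ and $\gamma$. Let $p\in Y$ be the point formed by the base points of the $S_a$, and $p^g\in Y$ the point formed by those of the $S_a^g$. Near each of these points $Y$ is the graph of a holomorphic function of $(\eps,\gamma)$. So each of them lies on a unique irreducible component of $Y$. The solutions restricted to $\eps=0$ give the generic point of an irreducible curve in $Y$, with function field $F$, which passes through both $p$ and $p^g$. Hence $p$ and $p^g$ lie on the same component.

The formula for the eigenvalue in terms of the roots makes $\sum_a q_aE_{S_a}$ the germ at $p$ of a regular function on $Y$. This function vanishes near $p$, hence on the whole component. Its germ at $p^g$ is $\sum_aq_aE_{S_a^g}$.
\end{proof}

\begin{theorem}[Absence of degeneracies]\label{thm-simple}
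Let $n\ge3$ and $0\le m\le n$. Over $\C(d,t)$, the operator $H$ has simple spectrum on $V_m$ if and only if $2m\ne n$.
\end{theorem}

\begin{proof}
By Section~\ref{sec-ham} we may assume $0<2m<n$. Then $n'\ge3$. Suppose that $E_S=E_{S'}$ with $S\ne S'$. Choose $\zeta\in S\setminus S'$ and apply Proposition~\ref{prop-average} to this identity with $\kappa=\zeta^2$.

The point $\zeta$ is fixed by the reflection, so $\zeta\in S^g\setminus (S')^g$ for every $g$. By Proposition~\ref{prop-packages}, the coset $\zeta\mu_{n'}$ lies in $S$ and in every $S^g$. Let $\omega$ generate $\mu_{n'}$. Since $n'\ge3$, the set $\{\omega\zeta,\omega^{-1}\zeta\}$ is a $\kappa$-pair, and it is full for $S$ and for every $S^g$. Property (2) gives $M=N$, so $S$ has no empty pairs.

Thus $S$ contains at least half of each $\kappa$-pair. It also contains $\zeta$, one of at most two fixed points. Hence $2m\ge n$, a contradiction.
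\end{proof}

\section{Resonances, explicit parameters and generic chains}

The average in Proposition~\ref{prop-average} also excludes identities with four terms.

\begin{theorem}[Absence of resonances]\label{thm-resonance}
Let $n$ be an odd prime. Over $\C(d,t)$, the operator $H$ is non-resonant on $V_m$ for every $m$.
\end{theorem}

\begin{proof}
Again assume $0<2m<n$. Suppose that
\[
E_{S_1}+E_{S_2}=E_{S_3}+E_{S_4},
\]
where $(S_3,S_4)$ is neither $(S_1,S_2)$ nor $(S_2,S_1)$. At $d=t=0$ we have $E_S=\sum_{\zeta\in S}\zeta^{-1}$, and $Z$ is $\mu_n$ or $-\mu_n$. Since $n$ is prime, all coefficients of a rational linear relation among the $n$-th roots of unity are equal. The four labels have the same size, so
\begin{equation}\label{eq-indicator}
1_{S_1}+1_{S_2}=1_{S_3}+1_{S_4}.
\end{equation}
It follows that the symmetric differences
\[
U=S_1\triangle S_3=S_2\triangle S_4,\qquad W=S_1\triangle S_4=S_2\triangle S_3
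\]
are nonempty and disjoint. A point of $U$ lies either in $S_1$ and $S_4$ only, or in $S_2$ and $S_3$ only. A point of $W$ lies either in $S_1$ and $S_3$ only, or in $S_2$ and $S_4$ only. All four kinds of points occur, again because the labels have the same size.

Let $\kappa\in\mu_n$. The corresponding reflection has exactly one fixed point $\zeta_0$. For a label $S$ and a $\kappa$-pair $\ell$, put $\delta_S(\ell)=0$ if $\ell$ is split, and $\delta_S(\ell)=(N-2M)/N$ otherwise. Here $N$ and $M$ refer to $S$, as in Proposition~\ref{prop-average}. By that proposition the average of $|S_a^g\cap\ell|$ over $G$ is $1-\delta_{S_a}(\ell)$. The labels $S_a^g$ satisfy the same identity of eigenvalues, hence also \eqref{eq-indicator}. Averaging gives
\begin{equation}\label{eq-delta}
\delta_{S_1}(\ell)+\delta_{S_2}(\ell)=\delta_{S_3}(\ell)+\delta_{S_4}(\ell).
\end{equation}
Counting the elements of $S$ and of its complement, we find
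\begin{equation}\label{eq-count}
2(N-2M)=\begin{cases}n-2m+1&\text{if }\zeta_0\in S,\\ n-2m-1&\text{if }\zeta_0\notin S.\end{cases}
\end{equation}

First suppose that $n-2m\ge3$. Then $\delta_S(\ell)>0$ whenever $\ell$ is not split. Choose $\zeta\in U\cap S_1$ and $\xi\in W\cap S_1$, and put $\kappa=\zeta\xi$. The pair $\ell=\{\zeta,\xi\}$ is full for $S_1$, empty for $S_2$, and split for $S_3$ and $S_4$. The left side of \eqref{eq-delta} is positive and the right side is zero, a contradiction.

Now suppose that $n-2m=1$. Take any $\zeta\in U$ and put $\kappa=\zeta^2$, so that $\zeta_0=\zeta$. Suppose that $\zeta$ lies in $S_1$ and $S_4$. By \eqref{eq-count}, the functions $\delta_{S_2}$ and $\delta_{S_3}$ vanish, while $\delta_{S_1}$ and $\delta_{S_4}$ are positive exactly on the pairs that are not split. By \eqref{eq-delta}, the labels $S_1$ and $S_4$ have the same split pairs. So $W=S_1\triangle S_4$ meets each $\kappa$-pair in an even number of points, and is invariant under $\xi\mapsto\zeta^2/\xi$. If $\zeta$ lies in $S_2$ and $S_3$, the same conclusion follows from $W=S_2\triangle S_3$.

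The set $U$ has at least two points. Therefore $W$ is invariant under two different reflections, and so under a nontrivial rotation. As $n$ is prime and $W$ is nonempty, $W=Z$. This is impossible, since $W$ is disjoint from $U$.
\end{proof}

\subsection{Explicit parameters}

\begin{cor}\label{cor-explicit}
Let $\Delta$ and $\phi$ be real numbers such that $\Delta$ and $e^{i\phi}$ are algebraically independent over $\mathbb Q$, for instance $\Delta=e$ and $\phi=1$. Then the Hamiltonian \eqref{eq-xxz} has simple spectrum on $V_m$ whenever $n\ge 3$ and $2m\ne n$. It is non-resonant on every $V_m$ whenever $n$ is an odd prime. For fixed $n$ and fixed transcendental $\Delta$, the same holds for all but finitely many $\phi$ modulo $2\pi$.
\end{cor}

\begin{proof}
By Theorems~\ref{thm-simple} and~\ref{thm-resonance}, each conclusion fails only on the zero set of a nonzero polynomial in $\Z[d,t]$. The substitution \eqref{eq-param} takes distinct monomials to distinct monomials. So it turns this polynomial into a nonzero Laurent polynomial in $\Delta$ and $e^{i\phi}$ with integer coefficients. The numbers $e$ and $e^i$ are algebraically independent by the Lindemann--Weierstrass theorem.
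\end{proof}

In particular, the spectral hypotheses of the equilibration theorems in \cite{Rei,LPSW} hold for this Hamiltonian on rings of odd prime length, at every fixed particle number.

\subsection{Generic translation-invariant chains}

The following extends the result of \cite{KLW} from prime lengths to all odd lengths.

\begin{cor}
Let $n\ge3$ be odd. For every Hermitian operator $A$ on $\C^2\otimes\C^2$ outside a proper real algebraic subset, the operator $\sum_{j\in\Z/n}A_{j,j+1}$ has simple spectrum on $(\C^2)^{\otimes n}$.
\end{cor}

\begin{proof}
The discriminant is a polynomial in $A$, so one example suffices. Take $\cH+B\sum_jS_j^z$, with $\cH$ as in Corollary~\ref{cor-explicit}. Its spectrum on each $V_m$ is simple, and for large $B$ the spectra for different $m$ are disjoint.
\end{proof}

Our argument does not determine the multiplicities at $2m=n$, and it does not exclude resonances for composite $n$. It also says nothing about a prescribed algebraic value of the anisotropy, such as $\Delta=1$.

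\end{document}
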